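\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\la{\lambda}
\newcommand\vf{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\vL{\varLambda}
\newcommand\vG{\varGamma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand\Ba{\mathbf a}
\newcommand\Bb{\mathbf b}
\newcommand\Bi{\mathbf i}
\newcommand\Bm{\mathbf m}
\newcommand\CA{\mathcal A}
\newcommand\CK{\mathcal K}
\newcommand\FS{\mathfrak S}
\newcommand\Fg{\mathfrak g}
\newcommand\Fp{\mathfrak p}
\newcommand\Fs{\mathfrak s}
\newcommand\Ft{\mathfrak t}
\newcommand\Fgl{\mathfrak{gl}}
\newcommand\sE{\mathsf E}
\newcommand\sF{\mathsf F}
\newcommand{\Sc}{\mathscr S}
\newcommand{\He}{\mathscr H}
\newcommand{\AH}{\widehat{\mathscr H}}
\newcommand\ol{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\ch{\operatorname{ch}}
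\newcommand\ev{\operatorname{ev}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\triv{\mathrm{triv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm .} }
\def\remark{\refstepcounter{thm}\par\medskip\noindent\textbf{Remark \thethm .} }
\def\example{\refstepcounter{thm}\par\medskip\noindent\textbf{Example \thethm .} }
\allowdisplaybreaks[4]
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Tensor factorizations for cyclotomic $q$-Schur algebras]
{Tensor factorizations of Weyl modules and simple modules of cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Weyl module of a cyclotomic $q$-Schur algebra is the pull-back of an outer tensor product of Weyl modules of type $A$. This holds over any commutative ring and for any parameters. It lifts Wada's branching rule and character formula to an isomorphism of modules.
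We then construct a Frobenius homomorphism, and prove a Steinberg tensor product theorem for the simple modules, in any characteristic and for any cyclotomic parameters.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Sc_{n,r}$ be the cyclotomic $q$-Schur algebra of \cite{DJM}. It is defined over a commutative ring $R$, and depends on $q\in R^\times$, on $Q_1,\dots,Q_r\in R$ and on a tuple $\Bm=(m_1,\dots,m_r)$ of positive integers with sum $m$. Its Weyl modules $W(\la)$ are labelled by $r$-partitions $\la=(\la^{(1)},\dots,\la^{(r)})$ of $n$. We write $\CA=\ZZ[q^{\pm1},Q_1,\dots,Q_r]$ for the generic ground ring and $\CK$ for its field of fractions.

When $r=1$, this algebra is a quotient of $U_q(\Fgl_m)$. Its modules can therefore be studied with the coproduct, the canonical basis and the quantum Frobenius map. When $r\geq2$, there is only a non-surjective homomorphism $\Phi_\Fg:U_q(\Fg)\ra\Sc_{n,r}$, where $\Fg=\Fgl_{m_1}\oplus\dots\oplus\Fgl_{m_r}$. The main theorem of Wada's paper \cite{W2} computes the multiplicities in
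\[
\tag{0.1}
W(\la)\cong\bigoplus_\mu\big(W(\mu^{(1)})\boxtimes\dots\boxtimes W(\mu^{(r)})\big)^{\oplus\beta_{\la\mu}}
\quad\text{as $U_q(\Fg)$-modules over $\CK$}
\]
by a generalized Littlewood--Richardson rule, and so gives the character of $W(\la)$.

Several refinements have appeared since. In \cite{W3}, Wada proved the multiplication rule for these characters conjectured in \cite{W2}. In particular $\ch W(\la)$ is a product of $r$ Schur polynomials. He explained the rule by tensor products when $q=1$ and the $Q_k$ are generic. Kodera and Wada \cite{KW} work over $\CC$ with $q$ not a root of unity. They compute the $q$-character of $W(\la)$ for a shifted quantum affine algebra, and describe $W(\la)$ explicitly by means of evaluation modules under a separation condition on the $Q_k$. Song and Wang \cite{SW} show that the cell modules of the smaller algebras attached to cyclotomic $q$-webs become induced modules over the affine $q$-Schur algebra. In this paper we treat the whole algebra $\Sc_{n,r}$, and we allow roots of unity, positive characteristic and arbitrary $Q_k$.

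First, let $V$ be the vector representation of $U_q(\Fgl_m)$, and let $V_{\geq k}$ be the span of its last $m_k+\dots+m_r$ basis vectors. Write $\Sc(V_{\geq k},d)$ for the ordinary $q$-Schur algebra acting on $V_{\geq k}^{\otimes d}$. For each $\Ba=(a_1,\dots,a_r)$ with sum $n$ we construct a homomorphism
$\Theta_\Ba:\Sc_{n,r}\ra\bigotimes_k\Sc(V_{\geq k},a_k)$.
For $a_k=|\la^{(k)}|$ we prove that
\[
\tag{0.2}
W(\la)\cong\Theta_\Ba^*\big(W(\la^{(1)};V_{\geq1})\boxtimes\dots\boxtimes W(\la^{(r)};V_{\geq r})\big)
\quad\text{as $\Sc_{n,r}$-modules},
\]
with no hypothesis on $R$, on the parameters or on $\Bm$ (Theorem \ref{Thm Weyl}). It follows that $W(\la)$ is a tensor product of Weyl modules of type $A$ over a parabolic subalgebra $U_q(\Fp)\supset U_q(\Fg)$. The direct sum (0.1) fails at roots of unity, but we obtain a filtration with the same factors over every ring (Theorem \ref{Thm restriction}).

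Next we use $\Theta_\Ba$ to factorize the simple modules $L(\la)$. Let $R$ be a field in which $q^2$ has finite quantum characteristic $e$, and let $m_k\geq n$ for all $k$. A dot indicates the parameters $q=1$ and $(-1)^{e-1}Q_k^e$. For $n=n_0+en_1$ we construct a homomorphism $\Fr:\Sc_{n,r}\ra\Sc_{n_0,r}\otimes\dot\Sc_{n_1,r}$ (Theorem \ref{Thm Frobenius}). If $\la=\kappa+e\nu$ and all components of $\kappa$ are $e$-restricted, we prove that
\[
\tag{0.3}
L(\la)\cong\Fr^*\big(L(\kappa)\otimes\dot L(\nu)\big)
\]
(Theorem \ref{Thm Steinberg}). The character of $\dot L(\nu)$ is an explicit product of simple characters of general linear groups. Thus all simple characters of $\Sc_{n,r}$ are expressed through the restricted ones (Corollary \ref{Cor character}). Finally we give consequences for decomposition matrices (Corollary \ref{Cor matrix}).

The map $\Theta_\Ba$ is modelled on the Miura transform of finite $W$-algebras \cite{BK}. Its construction starts from the known fact that Specht modules are induced modules of the affine Hecke algebra (cf.\ \cite{V}). For $r=1$, (0.3) is the theorem of Steinberg and Lusztig, which we use. An analogue for quantum loop algebras is in \cite{CP}. The idea of a Frobenius map and a tensor product theorem for $\Sc_{n,r}$ was put forward by Wada in a lecture \cite{W4}, whose abstract refers to special parameters. We know of no written account with which to compare statements. Iijima \cite{I} proved a product theorem for canonical bases of higher level Fock spaces. Through \cite{RSVV,Lo} it is the counterpart of Corollary \ref{Cor character} when $R=\CC$ and the $Q_k$ are powers of $q^2$, and we claim no novelty for the characters in that case. Our proofs use neither Fock spaces nor Kazhdan--Lusztig theory.

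\section{Preliminaries on cyclotomic $q$-Schur algebras}

We fix notation and list the known results that we need. Put $t=q^2$. We use the normalization of \cite{DJM}, so our $T_s$ is $q$ times the generator $T_s$ of \cite{W2}. A subscript $\CK$ denotes extension of scalars from $\CA$ to $\CK$.

\para
Let $\He_n$ be the Hecke algebra of $\FS_n$, with $(T_s-t)(T_s+1)=0$. Let $\AH_n$ be generated by $\He_n$ and commuting elements $X_1,\dots,X_n$, subject to
\[
T_sX_sT_s=tX_{s+1},\qquad T_sX_i=X_iT_s\quad(i\neq s,s+1).
\]
Then $\AH_n=\He_n\otimes R[X_1,\dots,X_n]$ as an $R$-module. A polynomial symmetric in $X_s,X_{s+1}$ commutes with $T_s$. The Ariki--Koike algebra $\He=\He_{n,r}$ is the quotient of $\AH_n$ by the relation $\prod_k(X_1-Q_k)=0$. It is free over $\He_n$, and has an anti-involution $*$ fixing all $T_s$ and $X_s$.

For $\Ba\in\ZZ_{\geq0}^r$ put $p_k(\Ba)=a_1+\dots+a_{k-1}$. Suppose that $\Ba$ has sum $n$. The positions $p_k(\Ba)+1,\dots,p_k(\Ba)+a_k$ form the \emph{$k$-th block}. We have the parabolic subalgebras $\He_\Ba\subset\He_n$ and $\AH_\Ba=\He_\Ba\otimes R[X]\subset\AH_n$. The element
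\[
u_\Ba=\prod_{k=2}^r\prod_{s=1}^{p_k(\Ba)}(X_s-Q_k)
\]
is central in $\AH_\Ba$. Let $\ve_k$ denote the unit vectors. If $a_k>0$, then in $\He$ we have
\begin{equation}\label{raise}
(X_{p_k(\Ba)+1}-Q_k)\,u_\Ba=
\begin{cases}0&(k=1),\\ u_{\Ba+\ve_{k-1}-\ve_k}&(k>1).\end{cases}
\end{equation}

\para\label{facts}
Let $\vL$ be the set of $\mu\in\ZZ_{\geq0}^m$ with sum $n$. We cut $\mu$ into components $\mu^{(k)}$ of length $m_k$, and put $\zeta(\mu)=(|\mu^{(1)}|,\dots,|\mu^{(r)}|)$. Set
\[
x_\mu=\sum_{w\in\FS_\mu}T_w,\quad m_\mu=x_\mu u_{\zeta(\mu)},\quad M^\mu=m_\mu\He,\quad
\Sc_{n,r}=\End_\He\Big(\bigoplus_{\mu\in\vL}M^\mu\Big).
\]
The first three definitions make sense for any $r$-composition $\mu$. We write $1_\mu$ for the projection onto $M^\mu$. A semistandard tableau of shape $\la$ with weight in $\vL$ is an $r$-tuple of ordinary semistandard tableaux, the $k$-th having entries in $\{p_k(\Bm)+1,\dots,m\}$. We use the following results of \cite[\S\S3, 4, 6]{DJM} and \cite[\S3]{JM}.

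\begin{enumerate}
\item[(a)] $\He$ is cellular for the dominance order. Its cellular basis is $m_{\Fs\Ft}=T_{d(\Fs)}^*m_\la T_{d(\Ft)}$, where $\Fs,\Ft$ are standard tableaux of the same shape $\la$ and $d(\Fs)\in\FS_n$. The Specht module $S^\la$ is the left module generated by $z_\la=m_\la+\He^{\rhd\la}$. It has the basis $\{T_{d(\Fs)}^*z_\la\}$.

\item[(b)] For any $r$-composition $\mu$, the module $M^\mu$ has a basis $m_{S\Ft}=\sum_\Fs m_{\Fs\Ft}$. Here $S$ is semistandard of weight $\mu$, and $\Fs$ runs over the standard tableaux which give $S$ when each entry is replaced by its row in $\mu$. Distinct $S$ give disjoint non-empty sets of $\Fs$.

\item[(c)] The map $\vf\mapsto\vf(m_\nu)$ identifies $\Hom_\He(M^\nu,M^\mu)$ with $m_\mu\He\cap\He m_\nu$. The algebra $\Sc_{n,r}$ is cellular, with anti-involution $\vf^*(m_\mu)=\vf(m_\nu)^*$. Its cell module is $W(\la)=\bigoplus_{\mu\in\vL}W(\la)_\mu$, where $W(\la)_\mu\subset S^\la$ has the basis $\sum_\Fs T_{d(\Fs)}^*z_\la$, with one sum for each $S$ of shape $\la$ as in (b). If $\vf(m_\nu)=hm_\nu$, then $\vf$ acts on $W(\la)_\nu$ as multiplication by $h$. All these objects commute with base change.

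\item[(d)] $\He_\CK$ is split semisimple, with simple modules $S^\la_\CK$. Each $S^\la_\CK$ has a basis $\{f_\Fs\}$ such that $X_sf_\Fs=t^{j-i}Q_lf_\Fs$ when $s$ lies in row $i$, column $j$ and component $l$ of $\Fs$.
\end{enumerate}

Over $\CA$, the submodule $W(\la)_\mu$ is a direct summand of $S^\la$, and it contains $m_\mu S^\la$ by (b). Since $m_\mu\He_\CK$ is generated by an idempotent, its $\CK$-span is exactly $m_\mu S^\la_\CK$. Hence
\begin{equation}\label{saturated}
W(\la)_\mu=S^\la\cap m_\mu S^\la_\CK .
\end{equation}

\para\label{tensor}
Let $V$ be free on $v_1,\dots,v_m$, and let $V_{\geq k}$ be spanned by the $v_j$ with $j>p_k(\Bm)$. The algebra $\He_n$ acts on $V^{\otimes n}$ on the right. The element $T_s$ acts in the positions $s,s+1$ by
\[
v_i\otimes v_j\mapsto
\begin{cases}
v_j\otimes v_i&(i<j),\\
t\,v_i\otimes v_j&(i=j),\\
t\,v_j\otimes v_i+(t-1)v_i\otimes v_j&(i>j).
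\end{cases}
\]
Write $v_\Bi=v_{i_1}\otimes\dots\otimes v_{i_n}$, and let $v_\mu$ be the vector $v_\Bi$ of weight $\mu$ with $\Bi$ weakly increasing. Then $v_\mu\mapsto x_\mu$ identifies $V^{\otimes n}$ with $\bigoplus_\mu x_\mu\He_n$. Thus $\Sc(V_{\geq k},d)=\End_{\He_d}(V_{\geq k}^{\otimes d})$ is an instance of the case $r=1$. We denote its Weyl modules by $W(\nu;V_{\geq k})$. Over a field we denote their simple tops by $L(\nu;V_{\geq k})$.

For $1\leq j<m$ and $c\geq0$, define operators $E_j^{(c)},F_j^{(c)}$ on $V$ as follows. They are the identity for $c=0$ and zero for $c\geq2$, while $E_j^{(1)}v_l=\delta_{l,j+1}v_j$ and $F_j^{(1)}v_l=\delta_{l,j}v_{j+1}$. We extend them to tensor products by the associative rule
\begin{equation}\label{coproduct}
\begin{aligned}
E_j^{(c)}(x\otimes y)&=\sum_{c'+c''=c}t^{c'\eta_j}\,E_j^{(c')}x\otimes E_j^{(c'')}y,\\
F_j^{(c)}(x\otimes y)&=\sum_{c'+c''=c}t^{c''\xi_{j+1}}\,F_j^{(c')}x\otimes F_j^{(c'')}y,
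\end{aligned}
\end{equation}
where $x,y$ have weights $\xi,\eta$. They commute with $\He_n$, as one checks for $n=2$.

These are the usual divided powers, rescaled. The integral form $U_q(\Fgl_m)$ acts on a vector of weight $\mu$ by
\begin{equation}\label{rescale}
K_j=q^{\mu_j},\qquad \frac{e_j^c}{[c]!}=q^{c(c-\mu_{j+1})}E_j^{(c)},\qquad \frac{f_j^c}{[c]!}=q^{c(c-\mu_j)}F_j^{(c)}.
\end{equation}
If we multiply $x\otimes y$ by $q^{-\sum_{i>i'}\xi_i\eta_{i'}}$, then \eqref{coproduct} becomes the coproduct
\[
e_j\mapsto e_j\otimes K_jK_{j+1}^{-1}+1\otimes e_j,\qquad f_j\mapsto f_j\otimes1+K_j^{-1}K_{j+1}\otimes f_j.
\]

\para\label{operators}
For a left $\AH_n$-module $N$, put $G(N)=V^{\otimes n}\otimes_{\He_n}N$. For $1\leq j<m$ and $z\in R$, define an operator on $G(N)$ by
\begin{equation}\label{defA}
A_j(z)(v_\Bi\otimes y)=v_\Bi\otimes\prod_{s=1}^{b}(X_s-z)\,y
\end{equation}
whenever the entries $\leq j$ of $\Bi$ occupy exactly the first $b$ positions. For $v_\Bi=v_\mu$ this gives a well-defined operator, because the polynomial is $\FS_\mu$-invariant. The other cases follow, because then $v_\Bi=v_\mu T_w$ with $w\in\FS_b\times\FS_{n-b}$. The operators $A_j(z)$ are natural in $N$. Put
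\[
U=\prod_{k=2}^rA_{p_k(\Bm)}(Q_k),\quad\text{so that}\quad U(v_\mu\otimes y)=v_\mu\otimes u_{\zeta(\mu)}y.
\]
In particular $G(\He)=\bigoplus_\mu x_\mu\He$ and $U\,G(\He)=\bigoplus_\mu M^\mu$.

Let $\mu$ and $\nu=\mu+c(\ve_j-\ve_{j+1})$ lie in $\vL$, and put $y=\sum_{w\in\FS_\nu\FS_\mu}T_w$. Then $E_j^{(c)}x_\mu=y$ and $F_j^{(c)}x_\nu=y^*$. Since $u_{\zeta(\mu)}$ divides $u_{\zeta(\nu)}$, we have $u_{\zeta(\nu)}y\in m_\nu\He\cap\He m_\mu$. So we may define $\sE_j^{(c)},\sF_j^{(c)}\in\Sc_{n,r}$ by
\[
\sE_j^{(c)}(m_\mu)=u_{\zeta(\nu)}y,\qquad \sF_j^{(c)}(m_\nu)=y^*u_{\zeta(\nu)},
\]
and by zero on the remaining summands. They are interchanged by $*$, and
\begin{equation}\label{generators}
\begin{gathered}
\sE_j^{(c)}U=UE_j^{(c)},\qquad \sF_j^{(c)}=F_j^{(c)}|_{UG(\He)}\qquad\text{for all }j,\\
\sE_j^{(c)}=E_j^{(c)}|_{UG(\He)}\qquad\text{if }j\notin\{p_2(\Bm),\dots,p_r(\Bm)\}.
\end{gathered}
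\end{equation}
After the rescaling \eqref{rescale}, these are the divided powers of Wada's generators (see \cite[6.1]{W2}). Hence \cite[Theorem 7.16]{W1}, as recalled in \cite[Theorem 1.5]{W2}, gives:
\begin{enumerate}
\item[(e)] If $m_k\geq n$ for all $k$, the elements $1_\mu,\sE_j^{(c)},\sF_j^{(c)}$ generate $\Sc_{n,r}$.
\end{enumerate}

\section{Factorization of the Weyl module $W(\la)$}

In this section $\Bm$ is arbitrary, and $\Ba\in\ZZ_{\geq0}^r$ has sum $n$.

\para
Let $\ev_\Ba:\AH_\Ba\ra\He_\Ba$ be the homomorphism which is the identity on $\He_\Ba$ and sends $X_{p_k(\Ba)+1}$ to $Q_k$ whenever $a_k>0$. Its kernel is generated by these elements $X_{p_k(\Ba)+1}-Q_k$. Put
\[
N_\Ba=\AH_n\otimes_{\AH_\Ba}\He_\Ba,\qquad
V^\Ba=V_{\geq1}^{\otimes a_1}\otimes\dots\otimes V_{\geq r}^{\otimes a_r}\subset V^{\otimes n}.
\]
We have $N_\Ba=\He_n$ as an $(\He_n,\He_\Ba)$-bimodule, so $G(N_\Ba)=V^{\otimes n}$. We write $A_j^\Ba(z)$ and $U_\Ba$ for the resulting operators on $V^{\otimes n}$. They commute with $\He_\Ba$ and with base change.

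The next lemma is the induction property mentioned in the introduction. We include a proof over $\CA$.

\begin{lem}\label{Lemma Specht}
Let $R=\CA$ and $\zeta(\la)=\Ba$. Put $Y^\la=S^{\la^{(1)}}\boxtimes\dots\boxtimes S^{\la^{(r)}}$. Then $S^\la\cong N_\Ba\otimes_{\He_\Ba}Y^\la$. Moreover, $N_\Ba$ is an $\He$-module.
\end{lem}

\begin{proof}
If $\zeta(\nu)=\Ba$ and $\nu\rhd\la$, then $x_\nu u_\Ba\in\He^{\rhd\la}$. Hence $\He_\Ba z_\la$ is a quotient of $Y^\la$.

Let $h\in\He_\Ba$ and $a_k>0$. The element $(X_{p_k(\Ba)+1}-Q_k)hm_\la$ lies in $\He m_\la$, so its expansion in the cellular basis involves only shapes $\unrhd\la$. By \eqref{raise}, it is zero or lies in $u_\Bb\He$ for some $\Bb$ with $p_k(\Bb)>p_k(\Ba)$. Apply (b) to the $r$-composition $((1^{b_1}),\dots,(1^{b_r}))$. Every shape $\nu$ occurring in $u_\Bb\He$ has $p_k(\zeta(\nu))\geq p_k(\Bb)$, so $\la$ does not occur. The element therefore lies in $\He^{\rhd\la}$.

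Thus $\AH_\Ba$ acts on $\He_\Ba z_\la$ through $\ev_\Ba$, and we obtain a surjection $N_\Ba\otimes_{\He_\Ba}Y^\la\ra S^\la$. Both sides are free of the same rank, so it is bijective. It follows that $(N_\Ba)_\CK$ is a direct sum of Specht modules. Since $N_\Ba$ is $\CA$-free, the cyclotomic relation holds on $N_\Ba$.
\end{proof}

\begin{lem}\label{Lemma image}
Let $R=\CA$. Then $U_\Ba(V^{\otimes n})\subset V^\Ba$. The determinant of $U_\Ba|_{V^\Ba}$ is a product of factors $t^cQ_l-Q_k$ with $l<k$ and $c\in\ZZ$.
\end{lem}

\begin{proof}
We may work over $\CK$, where $G(N_\Ba)=\bigoplus_\mu x_\mu N_\Ba$. By (d), the operators $A_{p_k(\Bm)}(Q_k)$ are simultaneously diagonalizable. So the image of $U_\Ba$ is the intersection of their images.

Fix $k\geq2$ and $v_\Bi\in V^\Ba$. The entries $\leq p_k(\Bm)$ of $\Bi$ all lie in the first $p_k(\Ba)$ positions. Move them to the front, keeping their order, and call the result $\Bi'$. Then $v_\Bi=v_{\Bi'}T_d$ with $d\in\FS_{p_k(\Ba)}$. The polynomial $g=\prod_{s\leq p_k(\Ba)}(X_s-Q_k)$ commutes with $T_d$. The element $\ev_\Ba(g)$ is invertible, since its eigenvalues are products of factors $t^cQ_l-Q_k$ with $l<k$. Put $y=1\otimes\ev_\Ba(g)^{-1}\in N_\Ba$. Then
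\[
v_\Bi\otimes1=v_{\Bi'}\otimes T_d\,g\,y=v_{\Bi'}\otimes g\,T_d\,y.
\]
By \eqref{defA}, this lies in the image of $A_{p_k(\Bm)}(Q_k)$. Hence the image of $U_\Ba$ contains $V^\Ba$.

On the other hand, this image is $\bigoplus_\mu m_\mu N_\Ba$. By Lemma \ref{Lemma Specht} and \eqref{saturated}, its dimension is
\[
\sum_{\zeta(\la)=\Ba}\dim Y^\la\,\dim W(\la)
=\prod_{k=1}^r\sum_{\nu\vdash a_k}\dim S^\nu\,\dim W(\nu;V_{\geq k})=\dim V^\Ba.
\]
Here the first equality counts semistandard tableaux. So the image is $V^\Ba$, and the eigenvalues of $U_\Ba$ on it are non-zero.

Each of these is an eigenvalue of some $u_\Bb$ on some $f_\Fs$. Suppose that some $s\leq p_k(\Bb)$ lies in a component $l\geq k$ of $\Fs$. The entry $s'$ in the first row and column of that component satisfies $s'\leq s\leq p_l(\Bb)$. Then the factor $X_{s'}-Q_l$ of $u_\Bb$ kills $f_\Fs$. So every non-zero eigenvalue has the stated form.
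\end{proof}

\para
Let $R=\CA$. For an $\He$-module $N$ which is $\CA$-free of finite rank, put
\[
\vG(N)=\bigoplus_{\mu\in\vL}(N\cap m_\mu N_\CK).
\]
Let $\vf:M^\nu\ra M^\mu$ satisfy $\vf(m_\nu)=hm_\nu$. Multiplication by $h$ preserves $N$, and sends $m_\nu y$ to $\vf(m_\nu)y\in m_\mu N_\CK$. This makes $\vG(N)$ an $\Sc_{n,r}$-module, functorially in $N$.

By \eqref{saturated}, we have $\vG(S^\la)=W(\la)$. Since $x_\mu\He_n$ is an $\CA$-direct summand of $\He_n$, Lemma \ref{Lemma image} gives $\vG(N_\Ba)=V^\Ba$. So $\Sc_{n,r}$ acts on $V^\Ba$, commuting with $\He_\Ba$. We obtain
\[
\Theta_\Ba:\Sc_{n,r}\ra\End_{\He_\Ba}(V^\Ba)=\Sc(V_{\geq1},a_1)\otimes\dots\otimes\Sc(V_{\geq r},a_r).
\]
For general $R$ we define $\Theta_\Ba$ by base change. Given $\Sc(V_{\geq k},a_k)$-modules $M_k$, we write
\[
M_1*\dots*M_r=\Theta_\Ba^*(M_1\boxtimes\dots\boxtimes M_r).
\]

\begin{thm}\label{Thm Weyl}
Let $R$, the parameters and $\Bm$ be arbitrary.
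\begin{enumerate}
\item For every $r$-partition $\la$ of $n$, there is an isomorphism of $\Sc_{n,r}$-modules
\[
W(\la)\cong W(\la^{(1)};V_{\geq1})*\dots*W(\la^{(r)};V_{\geq r}).
\]
\item On $V^\Ba$, the element $1_\mu$ acts as the projection to weight $\mu$, and $\sF_j^{(c)}$ acts as $F_j^{(c)}$. If $j$ is none of the $p_k(\Bm)$, then $\sE_j^{(c)}$ acts as $E_j^{(c)}$. For every $j$,
\begin{equation}\label{intertwine}
\Theta_\Ba(\sE_j^{(c)})\,U_\Ba=U_\Ba\,E_j^{(c)}\quad\text{on }V^{\otimes n}.
\end{equation}
\item Let $R=\FF[Q_1,\dots,Q_r]$ be a polynomial ring over a field $\FF$, with $q\in\FF^\times$. Then $\bigoplus_\Ba\Theta_\Ba$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to prove (i) and (ii) over $\CA$.

(i) Put $\Ba=\zeta(\la)$ and $Y_k=S^{\la^{(k)}}$. The map $y\mapsto(h\mapsto hy)$ embeds $Y_k$ in $P_k=\Hom_\CA(\He_{a_k},Y_k)$, and it is split over $\CA$. The $\He_{a_k}$-module $P_k$ is free, because $\He_{a_k}$ is a symmetric algebra. Put $P=P_1\boxtimes\dots\boxtimes P_r$. By Lemma \ref{Lemma Specht}, $S^\la$ is an $\CA$-split submodule of $N_\Ba\otimes_{\He_\Ba}P$, which is a direct sum of copies of $N_\Ba$. Applying $\vG$, we get
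\begin{equation}\label{lattice}
W(\la)=(V^\Ba\otimes_{\He_\Ba}P)\cap(V^\Ba\otimes_{\He_\Ba}Y^\la)_\CK ,
\end{equation}
where $\Sc_{n,r}$ acts through $\Theta_\Ba$.

In the same way, $W(\la^{(k)};V_{\geq k})$ is a submodule of $V_{\geq k}^{\otimes a_k}\otimes_{\He_{a_k}}P_k$, and its $\CK$-span is $(V_{\geq k}^{\otimes a_k}\otimes_{\He_{a_k}}Y_k)_\CK$. It is an $\CA$-direct summand. Indeed, its $\mu$-weight space is a summand of $Y_k$, hence of $P_k$, hence of $x_\mu P_k$. So the outer tensor product of these $r$ modules is an $\CA$-direct summand of $V^\Ba\otimes_{\He_\Ba}P$ with the same $\CK$-span as \eqref{lattice}. The two submodules are therefore equal.

(ii) Tensor the identities \eqref{generators} with $(N_\Ba)_\CK$ over the semisimple algebra $\He_\CK$.

(iii) Suppose that $\vf:M^\nu\ra M^\mu$ lies in the kernel. Then $\vf(m_\nu)$ annihilates every $N_\Ba$. So it is enough to show that $\bigoplus_\Ba N_\Ba$ is a faithful $\He$-module over $\FF(Q_1,\dots,Q_r)$.

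List the tuples $\Ba$ so that $\sum_kp_k(\Ba)$ weakly decreases. Let $J_\Ba$ be the ideal of $\He$ generated by $u_\Ba$ and the earlier $u_\Bb$, and let $J'_\Ba$ be generated by the earlier $u_\Bb$ alone. The last $u_\Ba$ is $1$. By \eqref{raise}, for each $h\in\He$ there is a homomorphism $N_\Ba\ra J_\Ba/J'_\Ba$ with $1\otimes1\mapsto u_\Ba h$. So $J_\Ba/J'_\Ba$ is a quotient of a direct sum of copies of $N_\Ba$.

The eigenvalues of the central element $X_1\cdots X_n$ on $N_\Ba$ lie in $\ol\FF^{\times}Q_1^{a_1}\cdots Q_r^{a_r}$. These sets are disjoint for distinct $\Ba$. Hence $\He\cong\bigoplus_\Ba J_\Ba/J'_\Ba$ as a left module, and faithfulness follows.
\end{proof}

\example\label{Example classical}
Let $q=1$. Then $\AH_n=R[X]\rtimes\FS_n$, and $\ev_\Ba(X_s)=Q_{k(s)}$, where $k(s)$ is the block containing $s$. Hence
\begin{equation}\label{classicalA}
A_j^\Ba(z)\,v_\Bi=\prod_{s\,:\,i_s\leq j}(Q_{k(s)}-z)\;v_\Bi .
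\end{equation}
Put $\gamma_{j,k}=Q_k-Q_l$ if $j=p_l(\Bm)$ for some $l$, and $\gamma_{j,k}=1$ otherwise. Then
\begin{equation}\label{classicalE}
\Theta_\Ba(\sE_j^{(c)})=\sum\bigotimes_{k=1}^r\gamma_{j,k}^{c_k}E_j^{(c_k)},\qquad
\Theta_\Ba(\sF_j^{(c)})=\sum\bigotimes_{k=1}^rF_j^{(c_k)},
\end{equation}
where the sums run over $c_1+\dots+c_r=c$. Indeed, the first operator satisfies \eqref{intertwine}. By Lemma \ref{Lemma image}, that identity determines it over $\ZZ[Q_1,\dots,Q_r]$.

\section{The $U_q(\Fp)$-module structure of $W(\la)$}

\para
Let $U_q(\Fp)$ be generated, inside the integral form of $U_q(\Fgl_m)$, by $U_q(\Fg)$ and the divided powers of all the $f_j$. By \eqref{generators}, its action on $G(\He)$ preserves $\bigoplus_\mu M^\mu$. This gives a homomorphism $U_q(\Fp)\ra\Sc_{n,r}$ which extends $\Phi_\Fg$. The algebra $U_q(\Fp)$ also preserves $V_{\geq k}^{\otimes d}$, so every $\Sc(V_{\geq k},d)$-module is a $U_q(\Fp)$-module.

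We recall three facts on based modules in finite type from \cite[27.1, 27.3]{L2}. A Weyl module with its canonical basis is based, and it remains based over a Levi subalgebra. A tensor product of based modules is based, and its $\ZZ[q^{\pm1}]$-form is the tensor product of the forms. The $\ZZ[q^{\pm1}]$-form of a based module has a filtration, spanned by subsets of the basis, whose factors are Weyl modules.

\begin{thm}\label{Thm restriction}
Let $R$, the parameters and $\Bm$ be arbitrary.
\begin{enumerate}
\item As $U_q(\Fp)$-modules,
\[
W(\la)\cong W(\la^{(1)};V_{\geq1})\otimes\dots\otimes W(\la^{(r)};V_{\geq r}).
\]
In particular, this module does not depend on $Q_1,\dots,Q_r$.
\item As a $U_q(\Fg)$-module, $W(\la)$ is obtained by base change from the $\ZZ[q^{\pm1}]$-form of a based module.
\item $W(\la)$ has a $U_q(\Fg)$-filtration whose factors are the non-zero modules $W(\mu^{(1)})\boxtimes\dots\boxtimes W(\mu^{(r)})$, each occurring $\beta_{\la\mu}$ times.
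\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{Thm Weyl} (ii), $U_q(\Fp)$ acts on $V^\Ba$ by restriction from $V^{\otimes n}$. So the composite $U_q(\Fp)\ra\Sc_{n,r}\ra\bigotimes_k\Sc(V_{\geq k},a_k)$ is given by iterating \eqref{coproduct}. By \ref{tensor}, it follows that $M_1*\dots*M_r\cong M_1\otimes\dots\otimes M_r$ over $U_q(\Fp)$ for all $M_k$. Now (i) follows from Theorem \ref{Thm Weyl} (i).

The facts recalled above give (ii), and a Weyl filtration over $\ZZ[q^{\pm1}]$. The factors are free, so the filtration survives base change. Extending scalars to $\CK$ identifies its multiplicities with those in (0.1).
\end{proof}

\remark
Let $x^{(k)}$ be a set of $m_k$ variables, and let $s_\nu$ denote the Schur polynomial. Taking characters in the theorem recovers the formulas of \cite{W2,W3}:
\begin{equation}\label{character}
\ch W(\la)=\prod_{k=1}^rs_{\la^{(k)}}(x^{(k)},\dots,x^{(r)})=\sum_\mu\beta_{\la\mu}\prod_{k=1}^rs_{\mu^{(k)}}(x^{(k)}).
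\end{equation}
The filtration in (iii) need not split. Take a field with $q^2=-1$, and let $r=2$, $m_2\geq2$ and $\la=((1),(1))$. Then $V_{\geq2}\otimes V_{\geq2}$ is a $U_q(\Fg)$-summand of $W(\la)$ with two Weyl factors. Its endomorphism ring $\He_2$ is local.

\section{The Frobenius homomorphism}

From now on we assume that $m_k\geq n$ for all $k$. Let $\FF$ be a field and $q\in\FF^\times$. Let $e\geq2$ be minimal with $1+t+\dots+t^{e-1}=0$, and assume that it exists. Thus $t$ is a primitive $e$-th root of unity, or else $t=1$ and $e=\operatorname{char}\FF$. Until Theorem \ref{Thm Frobenius}, the ground ring is the polynomial ring $R=\FF[Q_1,\dots,Q_r]$.

\para\label{twist}
For $z\in R$ put $\dot z=(-1)^{e-1}z^e$. Then
\begin{equation}\label{string}
\prod_{s=0}^{e-1}(t^sy-z)=\dot y-\dot z\qquad(y,z\in R).
\end{equation}
A dot on an algebra, a module or an operator refers to the parameters $q=1$ and $\dot Q_1,\dots,\dot Q_r$.

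Put $\Sym=V^{\otimes e}\otimes_{\He_e}\triv$, where each $T_s$ acts on $\triv$ by $t$. This module is free on the ordered monomials, and $v_jv_i=tv_iv_j$ for $i<j$. The elements $E_j^{(c)}v_{j+1}^e$ and $F_j^{(c)}v_j^e$ are monomials multiplied by the Gaussian coefficient $\binom ec_t$, which vanishes for $0<c<e$. We identify $\dot V$ with the span of $v_1^e,\dots,v_m^e$ in $\Sym$. Then $E_j^{(c)}$ acts on $\dot V$ as $\dot E_j^{(c/e)}$ if $e$ divides $c$, and as zero otherwise. The same holds for $F_j^{(c)}$.

Consider a tensor product of $n_0$ copies of $V$ and $n_1$ copies of $\dot V$, in any order. Identify it with $V^{\otimes n_0}\otimes\dot V^{\otimes n_1}$ by moving the dotted factors to the right, keeping their order. Every power of $t$ in \eqref{coproduct} which involves a dotted factor is a power of $t^e=1$. Hence on this space
\begin{equation}\label{mixed}
E_j^{(c)}=\sum_{c_0+ec_1=c}E_j^{(c_0)}\otimes\dot E_j^{(c_1)},\qquad
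F_j^{(c)}=\sum_{c_0+ec_1=c}F_j^{(c_0)}\otimes\dot F_j^{(c_1)}.
\end{equation}

\begin{lem}\label{Lemma local}
Work over any commutative $\FF$-algebra. Suppose that right multiplication by an element of $\He_{e+1}$ induces a map from one of $\Sym\otimes V$, $V\otimes\Sym$ to one of these two spaces. On $\dot V\otimes V$ (resp.\ $V\otimes\dot V$), this map is a scalar multiple of the identity if the source and target agree, and of the flip otherwise.
\end{lem}

\begin{proof}
The map preserves weights and commutes with all $F_j^{(c)}$. By \eqref{mixed}, so do the identity and the flip. The space of weight $(e+1)\ve_1$ has rank one. By \eqref{mixed} again, it generates $\dot V\otimes V$ (resp.\ $V\otimes\dot V$) under the $F_j^{(1)}$ and $F_j^{(e)}$.
\end{proof}

The main step is to show that the operators $A_j^\Ba(z)$ also split off the dotted factors.

\begin{prop}\label{Prop key}
Assume that $a_k\geq e$, and put $\Ba'=\Ba-e\ve_k$. For $0\leq p\leq n-e$ and $1\leq l\leq m$, let
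\[
\iota_{p,l}:V^{\otimes(n-e)}\ra C_p=V^{\otimes p}\otimes\Sym\otimes V^{\otimes(n-e-p)}
\]
insert $v_l^e$ after the $p$-th factor. Put $\theta=\dot Q_k-\dot z$ if $l\leq j$, and $\theta=1$ if $l>j$. For $p=p_k(\Ba)$, the operator $A_j^\Ba(z)$ descends to the quotient $C_p$ of $V^{\otimes n}$, and
\[
A_j^\Ba(z)\,\iota_{p,l}=\theta\;\iota_{p,l}\,A_j^{\Ba'}(z).
\]
\end{prop}

\begin{proof}
The operator descends because it commutes with $\He_\Ba$. We first prove a version of the identity for all $p$, before evaluating the variables.

Let $B_p\cong\AH_e$ be the subalgebra of $\AH_n$ on the positions $p+1,\dots,p+e$. Let $\chi$ be its module of rank one with $T_{p+s}\mapsto t$ and $X_{p+s}\mapsto t^{s-1}Q_k$. Put $N^{(p)}=\AH_n\otimes_{B_p}\chi$. Denote the remaining variables $X_s$, in increasing order, by $Y_1,\dots,Y_{n-e}$. They centralize $B_p$, so they act on $N^{(p)}$ on the right. We have
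\[
G(N^{(p)})=C_p[Y_1,\dots,Y_{n-e}],\qquad G(\AH_{n-e})=V^{\otimes(n-e)}[Y_1,\dots,Y_{n-e}],
\]
where in the second formula $Y_i=X_i$. By naturality, $A_j(z)$ is $R[Y]$-linear on both. Extend $\iota_{p,l}$ linearly over $R[Y]$. We claim that
\begin{equation}\label{claim}
A_j(z)\,\iota_{p,l}=\theta\;\iota_{p,l}\,A_j(z)\quad\text{as maps }G(\AH_{n-e})\ra G(N^{(p)}).
\end{equation}

\emph{Step 1: the extreme positions.}
Let $l\leq j$ and $p=0$. Let $h\mapsto h^+$ embed $\AH_{n-e}$ on the last $n-e$ positions. Then
\[
\iota_{0,l}(v_\mu\otimes h)=(v_l^{\otimes e}\otimes v_\mu)\otimes(h^+\otimes1).
\]
Formula \eqref{defA} applies to this vector. The extra factor $\prod_{s\leq e}(X_s-z)$ commutes with $\AH_{n-e}^+$, and acts on $\chi$ by $\theta$, by \eqref{string}. This proves \eqref{claim} in this case. If $l>j$ and $p=n-e$, the same argument applies with no extra factor.

\emph{Step 2: changing the position.}
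We use the intertwiners
\[
\phi_s=T_s(X_s-X_{s+1})+(t-1)X_{s+1}.
\]
They satisfy the braid relations, and $g\phi_s=\phi_sg^s$ for $g\in R[X]$, where $g^s$ is $g$ with $X_s,X_{s+1}$ exchanged (see \cite[\S5]{L1}). Put $\phi=\phi_{p+e}\cdots\phi_{p+1}$. Then
\begin{gather*}
X_{p+e+1}\phi=\phi X_{p+1},\qquad X_{p+s}\phi=\phi X_{p+s+1}\quad(1\leq s\leq e),\\
T_{p+s}\phi=\phi T_{p+s+1}\quad(1\leq s<e).
\end{gather*}
The last relation follows from $\phi_{p+s}\phi=\phi\,\phi_{p+s+1}$ by cancelling $X_{p+s+1}-X_{p+s+2}$ on the right. So $h\otimes1\mapsto h\phi\otimes1$ is a homomorphism $N^{(p)}\ra N^{(p+1)}$ of $(\AH_n,R[Y])$-bimodules. It induces a map $\rho:C_p[Y]\ra C_{p+1}[Y]$ which commutes with $A_j(z)$.

Write $\phi=\sum_wT_wg_w(X)$. This shows that $\rho$ is right multiplication, in the positions $p+1,\dots,p+e+1$, by an element of $\He_{e+1}$ with coefficients in $R[Y_{p+1}]$. So Lemma \ref{Lemma local} applies. We compute the scalar in the right module $\triv\otimes_{\He_n}\AH_n=R[X]$. There $g\cdot\phi_s=(tX_s-X_{s+1})g^s$, and hence
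\[
1\cdot\phi=\prod_{s=2}^{e+1}(tX_{p+1}-X_{p+s}).
\]
In $N^{(p+1)}$ this becomes $\gamma=Y_{p+1}^e-Q_k^e$. Therefore $\rho\,\iota_{p,l}=\gamma\,\iota_{p+1,l}$. Apply $\rho$ to \eqref{claim} for $p$, and cancel $\gamma$ in the free $R[Y]$-module $C_{p+1}[Y]$. This gives \eqref{claim} for $p+1$.

In the same way, $\phi_{p+1}\cdots\phi_{p+e}$ gives a map $N^{(p+1)}\ra N^{(p)}$, with scalar $\prod_{s=1}^e(t^sQ_k-Y_{p+1})=\pm\gamma$. So the claim for $p+1$ implies the claim for $p$. Together with Step 1, this proves \eqref{claim} for all $p$ and $l$.

\emph{Step 3: evaluation.}
Let $p=p_k(\Ba)$. There are homomorphisms $N^{(p)}\ra N_\Ba\otimes_{\He_e}\triv$ and $\AH_{n-e}\ra N_{\Ba'}$ sending generator to generator. Here $\He_e$ sits on the first $e$ positions of the $k$-th block. Applying $G$, we get surjections
\[
\pi:C_p[Y]\ra C_p,\qquad \pi':V^{\otimes(n-e)}[Y]\ra V^{\otimes(n-e)}
\]
which commute with $A_j(z)$. They send $v\,g(Y)$ to $v\cdot\ev_\Ba(g)$ and to $v\cdot\ev_{\Ba'}(g)$ respectively. By \eqref{claim}, it remains to show that $\pi\iota_{p,l}=\iota_{p,l}\pi'$. This amounts to
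\[
\iota_{p,l}(v)\cdot\ev_\Ba(Y_i)=\iota_{p,l}\big(v\cdot\ev_{\Ba'}(Y_i)\big)\qquad(1\leq i\leq n-e).
\]
It is clear for $i$ outside the $k$-th block of $\Ba'$. Inside that block, the relation $X_{s+1}=t^{-1}T_sX_sT_s$ reduces it to the case $i=p+1$. There $\ev_{\Ba'}(Y_{p+1})=Q_k$, while
\[
\ev_\Ba(Y_{p+1})=Q_k\,t^{-e}\,T_{p+e}\cdots T_{p+1}T_{p+1}\cdots T_{p+e}.
\]
This element centralizes $\He_e$, so it acts on $\Sym\otimes V$. By Lemma \ref{Lemma local}, it acts on $\dot V\otimes V$ by the scalar $Q_kt^{-e}t^{2e}=Q_k$, as required.
\end{proof}

\para
Let $n=n_0+en_1$. We attach to the generators of $\Sc_{n,r}$ the following elements of $\Sc_{n_0,r}\otimes\dot\Sc_{n_1,r}$:
\begin{equation}\label{Fr}
\begin{gathered}
1_\mu\mapsto\sum_{\mu'+e\mu''=\mu}1_{\mu'}\otimes1_{\mu''},\\
\sE_j^{(c)}\mapsto\sum_{c_0+ec_1=c}\sE_j^{(c_0)}\otimes\dot\sE_j^{(c_1)},\qquad
\sF_j^{(c)}\mapsto\sum_{c_0+ec_1=c}\sF_j^{(c_0)}\otimes\dot\sF_j^{(c_1)}.
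\end{gathered}
\end{equation}
Let $\Ba$ and $\Bb$ have sums $n_0$ and $n_1$. Put $D_k=\dot V_{\geq k}^{\otimes b_k}\otimes V_{\geq k}^{\otimes a_k}$. By \eqref{mixed} and the case $r=1$ of (e), this is a subquotient of the $\Sc(V_{\geq k},a_k+eb_k)$-module $V_{\geq k}^{\otimes(a_k+eb_k)}$. Reordering the factors as in \ref{twist} gives an isomorphism of $R$-modules
\begin{equation}\label{reorder}
D_1*\dots*D_r\cong V^\Ba\otimes\dot V^\Bb .
\end{equation}

\begin{thm}\label{Thm Frobenius}
Let $R=\FF[Q_1,\dots,Q_r]$, or let $R=\FF$ with arbitrary $Q_k\in\FF$. Then \eqref{Fr} defines an algebra homomorphism
\[
\Fr:\Sc_{n,r}\ra\Sc_{n_0,r}\otimes\dot\Sc_{n_1,r}
\]
which commutes with $*$. The map \eqref{reorder} is an isomorphism of $\Sc_{n,r}$-modules onto $\Fr^*(V^\Ba\otimes\dot V^\Bb)$.
\end{thm}

\begin{proof}
The second case follows from the first by specialization, so we work over the polynomial ring. Consider
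\[
D=\bigotimes_{k=1}^r\big(\dot V^{\otimes b_k}\otimes V^{\otimes a_k}\big)\ \subset\
C=\bigotimes_{k=1}^r\big(\Sym^{\otimes b_k}\otimes V^{\otimes a_k}\big).
\]
Every $\He_{\Ba+e\Bb}$-linear operator on $V^{\otimes n}$ descends to $C$. Identify $D$ with $V^{\otimes n_0}\otimes\dot V^{\otimes n_1}$. The identity of Proposition \ref{Prop key} descends to the quotient by the other copies of $\He_e$. So we may apply it $n_1$ times, each time removing the first dotted factor of a block. Comparing the scalars with \eqref{classicalA}, we get $A_j^{\Ba+e\Bb}(z)=A_j^\Ba(z)\otimes\dot A_j^\Bb(\dot z)$ on $D$. Hence
\begin{equation}\label{Usplit}
U_{\Ba+e\Bb}=U_\Ba\otimes\dot U_\Bb\quad\text{on }D.
\end{equation}

We claim that each generator acts on the subspace \eqref{reorder} of $D$ as prescribed by \eqref{Fr}. For $1_\mu$ and $\sF_j^{(c)}$, this follows from Theorem \ref{Thm Weyl} (ii) and \eqref{mixed}. For $x\in V^\Ba\otimes\dot V^\Bb$, the identities \eqref{intertwine}, \eqref{mixed} and \eqref{Usplit} give
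\begin{align*}
\sE_j^{(c)}(U_\Ba\otimes\dot U_\Bb)x
&=(U_\Ba\otimes\dot U_\Bb)\sum_{c_0+ec_1=c}\big(E_j^{(c_0)}\otimes\dot E_j^{(c_1)}\big)x\\
&=\sum_{c_0+ec_1=c}\big(\sE_j^{(c_0)}\otimes\dot\sE_j^{(c_1)}\big)(U_\Ba\otimes\dot U_\Bb)x .
\end{align*}
By Lemma \ref{Lemma image}, the determinant of $U_\Ba\otimes\dot U_\Bb$ on $V^\Ba\otimes\dot V^\Bb$ is a product of factors $t^iQ_l-Q_k$ and $\dot Q_l-\dot Q_k$ with $l<k$. It is non-zero in the domain $R$, and the claim follows.

By Theorem \ref{Thm Weyl} (iii), $\bigoplus_\Ba V^\Ba$ is a faithful $\Sc_{n_0,r}$-module. Likewise $\bigoplus_\Bb\dot V^\Bb$ is a faithful $\dot\Sc_{n_1,r}$-module, since $R$ is free over $\FF[\dot Q_1,\dots,\dot Q_r]$. All these algebras and modules are $R$-free, so the tensor product of the two modules is faithful. By the claim, every relation among the generators of $\Sc_{n,r}$ therefore holds among the elements \eqref{Fr}. By (e), $\Fr$ is well defined. It commutes with $*$ because it does so on the generators.
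\end{proof}

\section{Simple modules and decomposition matrices}

In this section $R=\FF$, and $Q_1,\dots,Q_r\in\FF$ are arbitrary. We keep the assumptions on $\Bm$ and $e$.

\para\label{form}
A symmetric bilinear form on an $\Sc_{n,r}$-module is \emph{contravariant} if $\langle\vf x,y\rangle=\langle x,\vf^*y\rangle$ for all $\vf$. By cellularity, $L(\la)$ has a non-degenerate contravariant form.

Conversely, let $M$ be a non-zero quotient of $W(\la)$ with such a form. Then $M\cong L(\la)$. Indeed, $M$ is generated by the line $M_\la$. A proper submodule has no vector of weight $\la$, so it is orthogonal to $M_\la$, and hence to $M$.

Put
\[
Z(\la)=L(\la^{(1)};V_{\geq1})*\dots*L(\la^{(r)};V_{\geq r}).
\]
By Theorem \ref{Thm Weyl} (i), there are surjections $W(\la)\ra Z(\la)\ra L(\la)$.

\para
A partition is $e$-restricted if the differences of its consecutive parts, including the trailing zero, are less than $e$. Every $r$-partition can be written uniquely as $\la=\kappa+e\nu$, where $\kappa,\nu$ are $r$-partitions and every $\kappa^{(k)}$ is $e$-restricted.

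For a partition $\sigma$, let $\chi_\sigma$ be the character of the simple polynomial module of highest weight $\sigma$ for the general linear group over $\ol\FF$. In characteristic $0$ we have $\chi_\sigma=s_\sigma$. The tensor product theorem in type $A$ \cite[3.2(5)]{D} gives
\begin{equation}\label{typeA}
\ch L(\la^{(k)};V_{\geq k})=\ch L(\kappa^{(k)};V_{\geq k})\cdot\chi_{\nu^{(k)}}\big((x^{(k)})^e,\dots,(x^{(r)})^e\big),
\end{equation}
where $(x^{(l)})^e$ is the set of $e$-th powers of the variables $x^{(l)}$.

\begin{thm}\label{Thm Steinberg}
Let $\la=\kappa+e\nu$ as above, with $n_0=|\kappa|$ and $n_1=|\nu|$. Then
\[
Z(\la)\cong\Fr^*\big(Z(\kappa)\otimes\dot Z(\nu)\big),\qquad
L(\la)\cong\Fr^*\big(L(\kappa)\otimes\dot L(\nu)\big).
\]
\end{thm}

\begin{proof}
Put $\Ba=\zeta(\kappa)$ and $\Bb=\zeta(\nu)$. A $q$-Schur algebra acts faithfully on its tensor space, so each of its simple modules is a subquotient of that space. Hence
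\[
\dot L(\nu^{(k)};\dot V_{\geq k})\otimes L(\kappa^{(k)};V_{\geq k})
\]
is a subquotient of $D_k$, by \eqref{mixed}. By \eqref{typeA}, it has the character of $L(\la^{(k)};V_{\geq k})$, so it is isomorphic to that module. Thus $Z(\la)$ is a subquotient of $D_1*\dots*D_r$. Under \eqref{reorder}, it corresponds to the subquotient $Z(\kappa)\otimes\dot Z(\nu)$ of $V^\Ba\otimes\dot V^\Bb$. Theorem \ref{Thm Frobenius} gives the first isomorphism.

It follows that $\Fr^*(L(\kappa)\otimes\dot L(\nu))$ is a non-zero quotient of $Z(\la)$, and hence of $W(\la)$. The product of the forms on $L(\kappa)$ and $\dot L(\nu)$ is non-degenerate. It is contravariant because $\Fr$ commutes with $*$. The second isomorphism now follows from \ref{form}.
\end{proof}

For $1\leq k\leq r$, let $k^+$ be the least $l>k$ with $Q_l^e=Q_k^e$. Put $k^+=r+1$ if there is no such $l$.

\begin{cor}\label{Cor character}
For $\la=\kappa+e\nu$ as above,
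\[
\ch L(\la)=\ch L(\kappa)\cdot\prod_{k=1}^r\chi_{\nu^{(k)}}\big((x^{(k)})^e,(x^{(k+1)})^e,\dots,(x^{(k^+-1)})^e\big).
\]
\end{cor}

\begin{proof}
By Theorem \ref{Thm Steinberg}, it is enough to compute $\ch\dot L(\nu)$. Put $V_{\geq r+1}=0$. The generators act on $\dot Z(\nu)$ by \eqref{classicalE}, with $\dot Q$ in place of $Q$.

In the $k$-th factor, take the sum of the weight spaces whose weight involves a basis vector of $V_{\geq k^+}$. This sum is stable under the operators in \eqref{classicalE}, because $\gamma_{j,k}=0$ for $j=p_{k^+}(\Bm)$ when $k^+\leq r$. The remaining weight spaces form the simple module of highest weight $\nu^{(k)}$ for the Schur algebra of $V_{\geq k}/V_{\geq k^+}$ \cite[6.5]{G}. So $\dot Z(\nu)$ has the quotient
\[
M=\bigotimes_{k=1}^r\dot L(\nu^{(k)};\dot V_{\geq k}/\dot V_{\geq k^+}).
\]

We have $\gamma_{j,k}\neq0$ whenever both $v_j$ and $v_{j+1}$ occur in $V_{\geq k}/V_{\geq k^+}$. So there is an invertible diagonal matrix $g_k$ with $\gamma_{j,k}^c\dot E_j^{(c)}=g_k\dot E_j^{(c)}g_k^{-1}$ on the $k$-th factor. Give that factor the form $\langle x,g_k^{-1}y\rangle$, where $\langle\ ,\ \rangle$ is its usual contravariant form. The product form on $M$ is symmetric and non-degenerate, and $\dot\sE_j^{(c)}$ is adjoint to $\dot\sF_j^{(c)}$. By (e) and \ref{form}, we have $M\cong\dot L(\nu)$.
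\end{proof}

\para
As in \cite[\S5]{W2}, let $D=(d_{\la\mu})$ be the decomposition matrix of $\Sc_{n,r}$. Let $\ol D=(\ol d_{\la\mu})$, where $\ol d_{\la\mu}=\prod_kd_{\la^{(k)}\mu^{(k)}}$ is a product of decomposition numbers of type $A$, and $\ol d_{\la\mu}=0$ if $\zeta(\la)\neq\zeta(\mu)$. Put $D'=([Z(\la):L(\mu)])$. This is a unitriangular matrix of non-negative integers.

\begin{cor}\label{Cor matrix}\
\begin{enumerate}
\item We have $D=\ol D\cdot D'$.
\item Assume that $\operatorname{char}\FF=0$ and $Q_1^e=\dots=Q_r^e$. For $r$-partitions $\nu,\mu$ of $n/e$, we have $[Z(e\nu):L(e\mu)]=\beta_{\nu\mu}$. In particular, $d_{e\nu,e\mu}\geq\beta_{\nu\mu}$.
\end{enumerate}
\end{cor}

\begin{proof}
The operation $*$ is exact in each variable. By Theorem \ref{Thm Weyl} (i), $W(\la)$ therefore has a filtration in which $Z(\mu)$ occurs $\ol d_{\la\mu}$ times. This proves (i).

In the situation of (ii), we have $\dot Z(\nu)=\dot W(\nu)$, so $Z(e\nu)\cong\Fr^*\dot W(\nu)$. Corollary \ref{Cor character} gives $\ch L(e\mu)=\prod_ks_{\mu^{(k)}}((x^{(k)})^e)$. Now compare with \eqref{character}.
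\end{proof}

\remark
When the $\dot Q_k$ are all equal, the character of $\dot L(\nu)$ found above is that of \cite[Corollary 5.8]{W2}. If some $m_k<n$, then $\Sc_{n,r}$ is an idempotent truncation of an algebra with larger $\Bm$. Corollary \ref{Cor character} then remains valid after setting the extra variables to zero. Our results do not determine $\ch L(\kappa)$ for the $r$-partitions $\kappa$ with $e$-restricted components.

\begin{thebibliography}{RSVV}

\bibitem[BK]{BK}
J.~Brundan and A.~Kleshchev,
Representations of shifted Yangians and finite $W$-algebras,
{\em Mem. Amer. Math. Soc.} {\bf 196} (2008), no.~918.

\bibitem[CP]{CP}
V.~Chari and A.~Pressley,
Quantum affine algebras at roots of unity,
{\em Represent. Theory} {\bf 1} (1997), 280--328.

\bibitem[DJM]{DJM}
R.~Dipper, G.~James and A.~Mathas,
Cyclotomic $q$-Schur algebras,
{\em Math. Z.} {\bf 229} (1998), 385--416.

\bibitem[D]{D}
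S.~Donkin,
{\em The $q$-Schur algebra},
London Math. Soc. Lecture Note Ser. {\bf 253}, Cambridge Univ. Press, 1998.

\bibitem[G]{G}
J.~A.~Green,
{\em Polynomial representations of $GL_n$},
Lecture Notes in Math. {\bf 830}, Springer, 1980.

\bibitem[I]{I}
K.~Iijima,
On a higher level extension of Leclerc--Thibon product theorem in $q$-deformed Fock spaces,
arXiv:1207.6161.

\bibitem[JM]{JM}
G.~James and A.~Mathas,
The Jantzen sum formula for cyclotomic $q$-Schur algebras,
{\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 5381--5404.

\bibitem[KW]{KW}
R.~Kodera and K.~Wada,
Some finite dimensional representations of shifted quantum affine algebras of type $A$,
arXiv:2609.11337.

\bibitem[Lo]{Lo}
I.~Losev,
Proof of Varagnolo--Vasserot conjecture on cyclotomic categories $\mathcal O$,
{\em Selecta Math.} {\bf 22} (2016), 631--668.

\bibitem[L1]{L1}
G.~Lusztig,
Affine Hecke algebras and their graded version,
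{\em J. Amer. Math. Soc.} {\bf 2} (1989), 599--635.

\bibitem[L2]{L2}
G.~Lusztig,
{\em Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[RSVV]{RSVV}
R.~Rouquier, P.~Shan, M.~Varagnolo and E.~Vasserot,
Categorifications and cyclotomic rational double affine Hecke algebras,
{\em Invent. Math.} {\bf 204} (2016), 671--786.

\bibitem[SW]{SW}
L.~Song and W.~Wang,
Decomposition matrices of cyclotomic $q$-web categories,
arXiv:2608.07394.

\bibitem[V]{V}
M.~Vazirani,
Parameterizing Hecke algebra modules: Bernstein--Zelevinsky multisegments, Kleshchev multipartitions, and crystal graphs,
{\em Transform. Groups} {\bf 7} (2002), 267--303.

\bibitem[W1]{W1}
K.~Wada,
Presenting cyclotomic $q$-Schur algebras,
{\em Nagoya Math. J.} {\bf 201} (2011), 45--116.

\bibitem[W2]{W2}
K.~Wada,
On Weyl modules of cyclotomic $q$-Schur algebras,
arXiv:1101.0758.

\bibitem[W3]{W3}
K.~Wada,
New realization of cyclotomic $q$-Schur algebras I,
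arXiv:1504.03863.

\bibitem[W4]{W4}
K.~Wada,
A quantum Frobenius map and tensor product theorem for cyclotomic $q$-Schur algebras,
lecture abstract, RAQ 2013.

\end{thebibliography}
\end{document}
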